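\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CAT}{{\rm CAT}(0)}

\begin{document}

\title[Harmonic quasi-isometric maps via the maximum principle]{Harmonic quasi-isometric maps\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Sidler--Wenger that a quasi-isometric map from a Hadamard manifold of pinched negative curvature to a locally compact, Gromov hyperbolic $\CAT$-space lies at bounded distance from a Lipschitz, energy minimizing harmonic map. Beyond the basic theory of harmonic maps, it uses only Laplace comparison, the maximum principle, and the four-point condition. No estimate on harmonic measures is needed.
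\end{abstract}

\maketitle

\section{Introduction}

Schoen and Li--Wang conjectured that each quasi-isometry of a non-compact rank one symmetric space stays at bounded distance from a unique harmonic map. Markovic \cite{Mar15}, \cite{Mar17} and Lemm--Markovic \cite{LM18} proved this for real hyperbolic spaces, and Benoist--Hulin \cite{BH17} proved it in general. In \cite{BH21}, Benoist--Hulin went on to treat maps between Hadamard manifolds of pinched negative curvature, that is, complete simply connected manifolds of dimension $n\geq 2$ with sectional curvature in $[-b^2,-a^2]$ for some $b\geq a>0$. Sidler--Wenger \cite{SW21} then extended the existence statement to singular targets.

The purpose of this note is to give a simpler proof of their result.

\begin{thm}[Sidler--Wenger]\label{thm:main}
Let $f\colon X\to Y$ be a quasi-isometric map, where $X$ is a Hadamard manifold of pinched negative curvature and $Y$ is a locally compact, Gromov hyperbolic $\CAT$-space. Then there is a globally Lipschitz, energy minimizing harmonic map $u\colon X\to Y$ with
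$$\sup_{x\in X} d_Y(u(x),f(x))<\infty.$$
\end{thm}

As in \cite{SW21}, metric spaces are assumed complete and harmonic maps are understood in the sense of Korevaar--Schoen \cite{KS93}. The map $f$ is quasi-isometric if there are $L\geq 1$ and $c\geq 0$ with
\begin{equation}\label{eq:qi}
L^{-1}d_X(z,z')-c\leq d_Y(f(z),f(z'))\leq L\,d_X(z,z')+c
\end{equation}
for all $z,z'\in X$. The proof bounds the supremum above and the Lipschitz constant of $u$ in terms of $n,a,b,L,c$ and the hyperbolicity constant of $Y$.

We keep the framework of \cite{BH17}, \cite{BH21}, \cite{SW21}. One solves the Dirichlet problem with boundary values $f$ on large balls and studies a point where the solution is farthest from $f$. A boundary estimate places this point deep inside the ball, and an interior estimate then bounds the distance. In \cite{SW21}, the boundary estimate uses injective hulls, the Bonk--Schramm embedding theorem \cite{BS00}, and a smoothing theorem from \cite{BH21}. The interior estimate uses the quasi-invariance of Gromov products and the uniform upper and lower bounds for harmonic measures on spheres proved in \cite{BH19}. None of these results is needed here.

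Two later papers give general criteria for existence. To\v{s}i\'c \cite{Tos23} treats non-collapsing maps between pinched Hadamard manifolds, and quasi-isometric maps are seen to be non-collapsing by means of \cite{BH19}. Riestenberg--Smillie \cite{RS25} treat stable maps into proper $\CAT$-spaces, using the Ptolemy inequality and estimates for Green's functions and the energy density, and thereby simplify the proof of the main theorem of \cite{BH17}. To apply either criterion one must still control the distribution of $f$ with respect to harmonic measure or the heat kernel. Our argument has no such step.

The idea is to follow a single path instead of averaging over a sphere. Let $u$ solve the Dirichlet problem on a ball, and suppose that $d_Y(u,f)$ has a maximum $\rho\geq N^2$ at $x$, where $N$ is large. Let $m$ be the point at distance $\sqrt N$ from $f(x)$ on the geodesic to $u(x)$. Applying the maximum principle $N$ times to one explicit function produces a path of $N$ short steps starting at $x$. The images of this path under $f$ and $u$, joined at their far ends, form a chain of $2N+1$ links from $f(x)$ to $u(x)$. Each link stays at distance at least a constant times $\sqrt N$ from $m$. By hyperbolicity, however, some link must pass within $O(\log N)$ of $m$.

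Several ingredients have precedents. Our boundary estimate is the barrier argument of \cite[Proposition 3.7]{BH21}, attributed there to an idea of Jost, with a radial function on $X$ replacing the smoothed map. Combining the gradient estimate for $u$ with the divergence of geodesics in $Y$ is an idea from \cite{BH21} and \cite{SW21}. Playing the length of a path against its distance from a point on a geodesic is familiar from deviation inequalities for random walks, see \cite{MS20} and \cite[Section 8]{BMSS20}. What appears to be new is the construction and use of the path in Section~\ref{sec:distance}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

Throughout, $X$ and $Y$ are as in Theorem~\ref{thm:main}, with $\dim X=n$ and $-b^2\leq K_X\leq -a^2$. We write $B(x,r)$, $\bar B(x,r)$, and $S(x,r)$ for open balls, closed balls, and spheres, and we set $d_x:=d_X(x,\cdot)$. Balls in $X$ and $Y$ are convex, and closed balls are compact by the Hopf--Rinow theorem. See \cite{BrH99} for these facts and for the convexity of the metric of a $\CAT$-space.

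\subsection{Subharmonic functions}

Let $h$ be a locally Lipschitz function on an open subset of $X$ and let $\kappa\in\R$. We write $\Delta h\geq\kappa$ if
$$-\int\langle\nabla h,\nabla\varphi\rangle\geq\kappa\int\varphi$$
for all compactly supported Lipschitz functions $\varphi\geq0$, and we call $h$ subharmonic if $\Delta h\geq0$. The maximum principle says that a function which is continuous on a closed ball and subharmonic in its interior attains its maximum on the boundary sphere, see \cite[Theorem 8.1]{GT01}.

By Laplace comparison, $a\leq\Delta d_x\leq (n-1)b\coth(b\,d_x)$ on $X\setminus\{x\}$. Since $n\geq2$, the inequality $\Delta d_x\geq a$ holds on all of $X$ in the above sense. As $t\coth t\leq 1+t$ for $t>0$, the smooth function $\psi_x:=(1+d_x^2)^{1/2}$ satisfies
\begin{equation}\label{eq:psi}
\Delta\psi_x=\psi_x^{-3}+\psi_x^{-1}d_x\,\Delta d_x\leq \Lambda:=n(1+b).
\end{equation}

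\begin{lem}\label{lem:step}
If $h$ is continuous on $\bar B(z,r)$ and $\Delta h\geq\kappa>0$ on $B(z,r)$, then there is $z'\in S(z,r)$ with
$$h(z')\geq h(z)+\kappa\Lambda^{-1}\big(\sqrt{1+r^2}-1\big).$$
\end{lem}

\begin{proof}
Apply the maximum principle to $h-\kappa\Lambda^{-1}\psi_z$.
\end{proof}

\begin{lem}\label{lem:exp}
If $g\colon X\to\R$ is $1$-Lipschitz and $\Delta g\geq a$, then $-e^{-ag}$ is subharmonic.
\end{lem}

\begin{proof}
This is the chain rule. For a test function $\varphi\geq0$ set $\tilde\varphi:=e^{-ag}\varphi$. Then
$$\int\langle\nabla e^{-ag},\nabla\varphi\rangle=-a\int\langle\nabla g,\nabla\tilde\varphi\rangle-a^2\int|\nabla g|^2\tilde\varphi\geq a^2\int(1-|\nabla g|^2)\tilde\varphi\geq0.\qedhere$$
\end{proof}

\subsection{Gromov hyperbolicity}

For $y,y',m\in Y$ let
$$(y\mid y')_m:=\tfrac12\big(d_Y(m,y)+d_Y(m,y')-d_Y(y,y')\big).$$
Gromov hyperbolicity of $Y$ means that there is $\delta\geq0$, which we fix, such that the four-point condition
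$$(y\mid y'')_m\geq\min\{(y\mid y')_m,(y'\mid y'')_m\}-\delta$$
holds for all $y,y',y'',m\in Y$. We use it through the following standard consequence.

\begin{lem}\label{lem:chain}
For all $M\geq1$ and $m,y_0,\dots,y_M\in Y$ we have
$$(y_0\mid y_M)_m\geq\min_{1\leq i\leq M}(y_{i-1}\mid y_i)_m-\delta\lceil\log_2M\rceil.$$
\end{lem}

\begin{proof}
Split the chain at $y_{\lceil M/2\rceil}$, apply the four-point condition, and use induction on $\lceil\log_2M\rceil$.
\end{proof}

\section{Harmonic maps into $\CAT$-spaces}\label{sec:harmonic}

Let $B\subset X$ be an open ball. We refer to \cite{KS93} for the space $W^{1,2}(B,Y)$ and for the energy and the trace of its elements. A map in $W^{1,2}(B,Y)$ is \emph{energy minimizing harmonic} if it has least energy among all maps with the same trace. The property passes to smaller balls by \cite[Theorem 1.12.3]{KS93}, and a map on $X$ is called energy minimizing harmonic if it is so on every ball. Such maps are locally Lipschitz by \cite[Theorem 2.4.6]{KS93}. We need three further standard facts. They hold for every $\CAT$ target, hyperbolic or not.

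\begin{itemize}
\item[(H1)] \emph{Dirichlet problem} (\cite[Theorem 2.2]{KS93}, \cite{Ser94}). For every Lipschitz map $\bar B\to Y$ there is a continuous map $\bar B\to Y$ which agrees with it on $\partial B$ and is energy minimizing harmonic on $B$.
\smallskip
\item[(H2)] \emph{Subharmonicity} (\cite[Lemma 10.2]{EF01}, \cite[Section 2.4]{KS93}). If $u,v\colon B\to Y$ are energy minimizing harmonic and $y\in Y$, then the functions $d_Y(y,u(\cdot))$ and $d_Y^2(u(\cdot),v(\cdot))$ are subharmonic.
\smallskip
\item[(H3)] \emph{Gradient estimate} (\cite[Theorem 1.4]{ZZZ19}, due to Cheng for smooth targets). There is $C=C(n,b)\geq1$ such that every energy minimizing harmonic map $B(z,5)\to Y$ with image in a ball of radius $s$ is $Cs$-Lipschitz on $\bar B(z,1)$.
\end{itemize}

\section{Quasi-isometric maps}\label{sec:qi}

In order to apply (H1) we first modify $f$. No uniform Lipschitz bound is required.

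\begin{lem}\label{lem:lip}
If $f$ satisfies \eqref{eq:qi}, then there is a map $\tilde f\colon X\to Y$ which is Lipschitz on bounded sets and satisfies $d_Y(f(z),\tilde f(z))\leq 2L+c$ for all $z\in X$.
\end{lem}

\begin{proof}
Let $\{x_1,x_2,\dots\}$ be a maximal $1$-separated subset of $X$. Choose Lipschitz functions $\chi_i\colon X\to[0,1]$ equal to $1$ on $B(x_i,1)$ and to $0$ outside $B(x_i,2)$. Let $f_0\colon X\to Y$ be constant, and let $f_i(z)$ be the point at fraction $\chi_i(z)$ of the way along the geodesic from $f_{i-1}(z)$ to $f(x_i)$. By induction and the convexity of $d_Y$, each $f_i$ is Lipschitz and has bounded image. On every bounded set the sequence $(f_i)$ is eventually constant in $i$. Let $\tilde f$ be its limit.

Fix $z\in X$. The convex set $\bar B(f(z),2L+c)$ contains $f(x_i)$ whenever $\chi_i(z)>0$. Hence the sequence $(f_i(z))$ enters this set at an index with $\chi_i(z)=1$, and it never leaves it afterwards.
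\end{proof}

Replacing $f$ by $\tilde f$ and increasing $c$, we assume from now on that $f$ satisfies \eqref{eq:qi} and is Lipschitz on bounded sets. The next lemma is the only place where the lower bound in \eqref{eq:qi} is used. Set $A:=L(3+c)$.

\begin{lem}\label{lem:g}
For every $m\in Y$ there is a $1$-Lipschitz function $g\colon X\to\R$ such that $\Delta g\geq a$ and, for all $z\in X$,
\begin{equation}\label{eq:g}
A^{-1}d_Y(m,f(z))-1\leq g(z)\leq A\big(d_Y(m,f(z))+1\big).
\end{equation}
\end{lem}

\begin{proof}
The function $d_Y(m,f(\cdot))$ is continuous and proper, so it attains its minimum at some $w\in X$. Set $g:=d_Y(m,f(w))+d_w$. This function is $1$-Lipschitz and $\Delta g\geq a$. The upper bound in \eqref{eq:qi} gives $d_Y(m,f(z))\leq Lg(z)+c$. The lower bound and the choice of $w$ give
$$d_w(z)\leq L\big(d_Y(f(w),f(z))+c\big)\leq 2L\,d_Y(m,f(z))+Lc,$$
so that $g(z)\leq(2L+1)\,d_Y(m,f(z))+Lc$.
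\end{proof}

\section{The boundary estimate}\label{sec:boundary}

Fix $x_0\in X$. For $R>0$ write $B_R:=B(x_0,R)$, and let $u_R\colon\bar B_R\to Y$ be the map given by (H1) with $u_R=f$ on $\partial B_R$. Set $\alpha:=L\Lambda/a$.

\begin{prop}\label{prop:boundary}
For all $R>0$ and $x\in\bar B_R$ we have
$$d_Y(f(x),u_R(x))\leq\alpha\big(R-d_X(x_0,x)\big)+L+c.$$
\end{prop}

\begin{proof}
By (H2), \eqref{eq:psi}, and $\Delta d_{x_0}\geq a$, the function
$$h(z):=d_Y(f(x),u_R(z))-L\psi_x(z)-\alpha\big(R-d_{x_0}(z)\big)$$
is subharmonic on $B_R$. For $z\in\partial B_R$ we have $u_R(z)=f(z)$, and so $h(z)\leq L\,d_x(z)+c-L\psi_x(z)\leq c$. The maximum principle yields $h(x)\leq c$, which is the claim.
\end{proof}

\section{The distance between $u_R$ and $f$}\label{sec:distance}

The main step in the proof of Theorem~\ref{thm:main} is:

\begin{prop}\label{prop:distance}
There is $\rho_0=\rho_0(n,a,b,\delta,L,c)$ such that $d_Y(f(z),u_R(z))\leq\rho_0$ for all $R>0$ and $z\in\bar B_R$.
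\end{prop}

With $C$ as in (H3), set
$$r:=\frac1{4C}\qquad\text{and}\qquad\eta:=\frac{a}{A\Lambda}\big(\sqrt{1+r^2}-1\big).$$
Let $N$ be a positive integer. We will require finitely many times that $N$ be large, and this always means larger than a bound depending only on $n,a,b,\delta,L,c$. We show that $\rho_0=N^2$ then works.

Fix $R$ and write $u:=u_R$. Let $\rho$ be the maximum of $d_Y(f(\cdot),u(\cdot))$ on $\bar B_R$, attained at $x$, and suppose for a contradiction that $\rho\geq N^2$. Let $m$ be the point on the geodesic from $f(x)$ to $u(x)$ at distance $\sqrt N$ from $f(x)$. Thus
\begin{equation}\label{eq:m}
d_Y(m,u(x))=\rho-\sqrt N\qquad\text{and}\qquad(f(x)\mid u(x))_m=0.
\end{equation}
Let $g$ be the function associated with $m$ by Lemma~\ref{lem:g}. For large $N$,
\begin{equation}\label{eq:gx}
g(x)\geq A^{-1}\sqrt N-1\geq0.
\end{equation}

Since $\rho\geq N^2$, Proposition~\ref{prop:boundary} shows that $\bar B(x,N+5)\subset B_R$ for large $N$. For $z$ in this ball we have $d_Y(m,f(z))\leq\sqrt N+L(N+5)+c$. Hence, for large $N$,
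\begin{equation}\label{eq:crude}
d_Y(m,f(z))\leq 2LN\qquad\text{and}\qquad d_Y(m,u(z))\leq\rho+2LN\leq2\rho.
\end{equation}
It follows from (H3) and the choice of $r$ that
\begin{equation}\label{eq:ustep}
d_Y(u(z),u(z'))\leq\frac\rho2\qquad\text{if } z\in\bar B(x,N)\text{ and }d_X(z,z')\leq r.
\end{equation}

We now construct the path.

\begin{lem}\label{lem:path}
There are points $z_0=x,z_1,\dots,z_N$ in $\bar B(x,N)$ with $d_X(z_{i-1},z_i)=r$ such that, for $i=0,\dots,N$,
\begin{equation}\label{eq:key}
d_Y(m,f(z_i))+d_Y(m,u(z_i))-\rho\ \geq\ i\eta-\sqrt N-2+e^{a(g(x)-g(z_i))}.
\end{equation}
\end{lem}

\begin{proof}
Consider on $B_R$ the function
$$h(z):=d_Y(m,u(z))-\rho+A^{-1}g(z)-e^{a(g(x)-g(z))}.$$
By (H2) and Lemma~\ref{lem:exp} we have $\Delta h\geq a/A$. By \eqref{eq:m} and \eqref{eq:gx} we have $h(x)\geq-\sqrt N-1$. Starting from $z_0=x$, apply Lemma~\ref{lem:step} $N$ times to find $z_i\in S(z_{i-1},r)$ with $h(z_i)\geq h(z_{i-1})+\eta$. All balls used lie in $\bar B(x,N)$ because $r\leq1$. Thus $h(z_i)\geq i\eta-\sqrt N-1$. Since $A^{-1}g(z_i)\leq d_Y(m,f(z_i))+1$ by \eqref{eq:g}, this gives \eqref{eq:key}.
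\end{proof}

Inequality \eqref{eq:key} controls every link of the chain
\begin{equation}\label{eq:chain}
f(z_0),\ f(z_1),\ \dots,\ f(z_N),\ u(z_N),\ \dots,\ u(z_1),\ u(z_0).
\end{equation}

\begin{lem}\label{lem:links}
If $N$ is large, then any two consecutive points $y,y'$ of \eqref{eq:chain} satisfy $(y\mid y')_m\geq\sqrt N/(2A^2)$.
\end{lem}

\begin{proof}
We may assume that $\sqrt N+2\leq LN$ and $6LN\leq N^2$. There are three kinds of links.

\emph{The middle link.} Since $d_Y(f(z_N),u(z_N))\leq\rho$, inequality \eqref{eq:key} with $i=N$ gives
$$(f(z_N)\mid u(z_N))_m\geq\tfrac12\big(\eta N-\sqrt N-2\big).$$

\emph{The links in the image of $u$.} From \eqref{eq:key} and \eqref{eq:crude} we get $d_Y(m,u(z_i))\geq\rho-3LN\geq\rho/2$ for all $i$. Together with \eqref{eq:ustep} this yields
$$(u(z_{i-1})\mid u(z_i))_m\geq\frac\rho2-\frac\rho4\geq\frac{N^2}4.$$

\emph{The links in the image of $f$.} By \eqref{eq:crude}, the left-hand side of \eqref{eq:key} is at most $4LN$. Hence $e^{a(g(x)-g(z_i))}\leq5LN$, that is,
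$$g(z_i)\geq g(x)-a^{-1}\log(5LN).$$
With \eqref{eq:g} and \eqref{eq:gx} we obtain, for all $i$,
$$d_Y(m,f(z_i))\geq A^{-1}g(z_i)-1\geq A^{-2}\sqrt N-a^{-1}\log(5LN)-2.$$
Since $d_Y(f(z_{i-1}),f(z_i))\leq L+c$, it follows that
$$(f(z_{i-1})\mid f(z_i))_m\geq A^{-2}\sqrt N-a^{-1}\log(5LN)-2-L-c.$$

Each of the three lower bounds exceeds $\sqrt N/(2A^2)$ when $N$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:distance}]
The chain \eqref{eq:chain} joins $f(x)$ to $u(x)$ and has $2N+1$ links. By \eqref{eq:m} and Lemmas~\ref{lem:chain} and~\ref{lem:links},
$$0=(f(x)\mid u(x))_m\geq\frac{\sqrt N}{2A^2}-\delta\lceil\log_2(2N+1)\rceil.$$
This is false for large $N$. Therefore $\rho<N^2$.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:end}

Let $R>5$ and $z\in B_{R-5}$. By Proposition~\ref{prop:distance}, the map $u_R$ sends $B(z,5)$ into $\bar B(f(z),\rho_0+5L+c)$. By (H3) and the convexity of $B_{R-5}$, it is $L'$-Lipschitz on $B_{R-5}$, where $L':=C(\rho_0+5L+c)$. Since closed balls in $Y$ are compact, the Arzel\`a--Ascoli theorem gives a sequence $R_k\to\infty$ such that $u_{R_k}$ converges uniformly on bounded sets to an $L'$-Lipschitz map $u\colon X\to Y$. It satisfies $d_Y(u(z),f(z))\leq\rho_0$ for all $z\in X$.

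To see that $u$ is energy minimizing harmonic, let $B\subset X$ be a ball and let $v\colon\bar B\to Y$ be the map given by (H1) with $v=u$ on $\partial B$. For large $k$, the function $d_Y^2(u_{R_k}(\cdot),v(\cdot))$ is continuous on $\bar B$ and subharmonic on $B$ by (H2). Hence
$$\max_{\bar B}d_Y(u_{R_k},v)=\max_{\partial B}d_Y(u_{R_k},u)\longrightarrow0\qquad\text{as }k\to\infty.$$
So $u=v$ on $B$, and Theorem~\ref{thm:main} is proved.\qed

\begin{rmrk}
The same proof gives the existence part of the theorem of Benoist--Hulin \cite{BH21} on coarse embeddings, without the boundary map used there. Suppose that $f$ satisfies the upper bound in \eqref{eq:qi}, and that $d_Y(f(z),f(z'))\to\infty$ uniformly as $d_X(z,z')\to\infty$. Suppose also that, for some $K\geq1$, each $1$-separated subset of a ball of radius $t$ in $Y$ has at most $Ke^{Kt}$ points. This holds when $Y$ is a pinched Hadamard manifold. Only Lemma~\ref{lem:g} needs a new proof.

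Choose $s>0$ such that $d_X(z,z')\geq s$ implies $d_Y(f(z),f(z'))\geq1$, and let $W\subset X$ be a maximal $s$-separated set. Put $D:=d_Y(m,f(\cdot))$ and $a':=a/2$. Then $\sum_{w\in W}e^{-(K+1)D(w)}\leq2Ke^K$, so we may define
$$G:=\sum_{w\in W}e^{-(K+2)D(w)-a'd_w}\qquad\text{and}\qquad g:=-\frac{\log G}{a'}.$$
Termwise differentiation gives $|\nabla G|\leq a'G$ and $\Delta G\leq-a'^2G$ in the weak sense. Hence $g$ is $1$-Lipschitz and $\Delta g\geq a'$. Keeping only one term with $d_w(z)\leq s$ gives
$$a'g(z)\leq(K+2)(D(z)+Ls+c)+a's.$$
With $\kappa:=\min\{1,a'/L\}$ we have $D(w)+a'd_w(z)\geq\kappa(D(z)-c)$ for every $w$, and so
$$a'g(z)\geq\kappa(D(z)-c)-\log(2Ke^K).$$
After adding a constant to $g$, we obtain \eqref{eq:g} with some $A\geq1$ independent of $m$. Sections~\ref{sec:boundary}--\ref{sec:end} now apply with $a'$ in place of $a$, and with constants depending also on $K$ and $s$.
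\end{rmrk}

\end{document}
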